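\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\Ree}{Ree}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}

\title[Few Jordan blocks: the optimal range]{Few Jordan blocks and strongly $p$-embedded subgroups: the optimal range}
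\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=O^{p'}(X)$ be a finite group of $p$-rank $m\geq2$ with a strongly $p$-embedded subgroup, and let an element of order $p$ have $k$ non-trivial Jordan blocks on a faithful $\FF_pX$-module $V$. Grazian, Lynd, Parker, Semeraro and van Beek treated the range $k\leq m$. We determine $X$ and the composition factors of $V$ for $k<p^{m-1}$ (for $k<2^m$ if $p=2$), and show that this range is optimal for every $p$ and $m$. For $k\leq m$ we determine $[V,X]/C_{[V,X]}(X)$ up to isomorphism. One of our examples is missing from the earlier classification.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a finite group $X$, and write $m=m_p(X)$ for the $p$-rank of $X$. A proper subgroup $M$ of $X$ is \emph{strongly $p$-embedded} if $p$ divides $|M|$ but does not divide $|M\cap M^g|$ for any $g\in X\setminus M$. We adopt the following terminology from \cite{G}.

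\begin{definition}
An element $x\in X$ of order $p$ is \emph{$k$-active} on an $\FF_pX$-module $V$ if it has exactly $k$ Jordan blocks of size greater than $1$ on $V$.
\end{definition}

Such modules arise from essential subgroups of fusion systems. The case $k=1$ is studied in \cite{Cr,COS}. For groups with a strongly $p$-embedded subgroup and $m\geq2$, Grazian, Lynd, Parker, Semeraro and van Beek \cite[Theorem 1.2]{G} list the composition factors when $k\leq m$. If $X/O_{p'}(X)\cong\Alt(2p)$, they describe the action of a quasisimple subgroup of $X$, but not $X$ itself. If $X/Z(X)\cong\PSL_2(p^m)$, they leave open how the composition factors fit together. We replace their linear bound on $k$ by an optimal exponential one, and settle both points.

Put $V^\circ=[V,X]/C_{[V,X]}(X)$. The main examples outside Lie type are as follows. For $p$ odd, an $\FF_p$-space $U$ and a $p'$-subgroup $K\leq\GL(U)$, let
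\[G(K)=\{(g_1,\dots,g_{2p})\pi\in K\wr\Alt(2p)\mid g_1\cdots g_{2p}\in K'\}=O^{p'}(K\wr\Alt(2p)).\]
This group acts on $U^{2p}$, and $(U^{2p})^\circ$ is the direct sum of $[U,K]^{2p}$ and $\dim C_U(K)$ copies of the natural $(2p-2)$-dimensional module $D$ for $\Alt(2p)$. The \emph{half-spin modules} are the two faithful irreducible $8$-dimensional $\FF_5$-modules for $2{\cdot}\Alt(10)$.

\begin{theorem}\label{main}
Suppose that $X=O^{p'}(X)$ has a strongly $p$-embedded subgroup and that $m\geq2$. Let $V$ be a faithful $\FF_pX$-module and $W=V^\circ$. Assume that $x\in X$ of order $p$ is $k$-active on $V$, where
\[k<p^{m-1}\ \text{ if $p$ is odd},\qquad k<2^m\ \text{ if $p=2$}.\]
Then one of the following holds. In \textup{(ii)} and \textup{(iii)}, $c\in\{1,2\}$ is the number of $p$-cycles of $x$ on $2p$ points.
\begin{enumerate}
\item $X$ is quasisimple, and $X/Z(X)$ is $\PSL_2(q)$, $\PSU_3(q)$, $\Sz(q)$ or $\Ree(q)$ with $q$ a power of $p$.
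\item $p$ is odd, $X\cong G(K)$ and $W\cong(U^{2p})^\circ$, where $K\neq1$ if $p=3$. Here $x$ has $c\dim U<p$ non-trivial blocks on $W$.
\item $p=5$, $X$ is the fibre product of $2{\cdot}\Alt(10)$ and $G(K)$ over $\Alt(10)$, and $W\cong S\oplus(U^{10})^\circ$. Either $S$ is a half-spin module and $0\leq c\dim U\leq2$, or $S$ has two composition factors, both half-spin, and $U=0$.
\item $W$ is irreducible and $(X,W,x)$ is in one of the eight rows of the table in Appendix~\ref{table}.
\end{enumerate}
Conversely, every triple in \textup{(ii)--(iv)} satisfies the hypothesis with $V=W$.
\end{theorem}

In case (i), Proposition~\ref{forms} gives the Jordan form of $x$ on every irreducible module. Hence the possible composition factors are determined throughout the range.

\begin{remark}\label{missing}
Let $X=2^8{:}\Ree(3)$ act monomially on $\FF_3^9$, through the even sign changes and the action of $\Ree(3)\cong\mathrm{P\Gamma L}_2(8)$ on the projective line. A field automorphism of order $3$ has cycle type $1^33^2$, so it is $2$-active, and $m=2$. Thus $X$ satisfies the hypothesis of \cite[Theorem 1.2]{G} but not its conclusion. The case is lost in the last paragraph of the proof of \cite[Lemma 4.2]{G}. The results that we quote from \cite{G} are not affected.
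\end{remark}

We call $X$ \emph{generic} if $X/O_{p'}(X)$ is one of the simple groups in Theorem~\ref{main}(i), other than $\PSL_2(9)$, $\PSU_3(3)$ and $\PSU_3(5)$. For these groups we find the exact threshold.

\begin{theorem}\label{sharp}
Suppose that $X=O^{p'}(X)$ is generic, $m\geq2$ and $T\in\operatorname{Syl}_p(X)$. If $X$ is not quasisimple and $x$ is $k$-active on a faithful $\FF_pX$-module, then $k\geq|T|/p$ if $p$ is odd, and $k\geq|T|$ if $p=2$. Equality occurs for every choice of $X/O_{p'}(X)$.
\end{theorem}

The examples are monomial. Let $H$ be a simple rank $1$ group in characteristic $p$, acting on $|T|+1$ points. Let $C=\{\pm1\}\leq\FF_p^\times$ if $p$ is odd, and $C=\FF_4^\times$ if $p=2$. Then $O^{p'}(C\wr H)$ acts on $\FF_p^{|T|+1}$ or $\FF_4^{|T|+1}$. An element of order $p$ in $H$ fixes exactly one point, so it attains the bound. Taking $H=\PSL_2(p^m)$, including $p^m=9$, shows that Theorem~\ref{main} fails at the next value of $k$, for every $p$ and $m$.

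We now return to $k\leq m$. For $q=p^m$, let $V_i$ be the $\FF_p\SL_2(q)$-module of homogeneous polynomials of degree $i$ in $y,z$ over $\FF_q$. Let $x_t$ fix $y$ and map $z$ to $z+ty$. For $m$ even, let $\OO$ be the natural $\Omega_4^-(p^{m/2})$-module. When $m=2$, we identify $\OO$ with the submodule
\[\{ay^{p+1}+by^pz+b^pyz^p+cz^{p+1}\mid a,c\in\FF_p,\ b\in\FF_q\}\leq V_{p+1}.\]
When $p=3$, the self-extensions $Y(\alpha,\beta)$ of $V_1$, with $\alpha,\beta\in\FF_q$, are defined in Lemma~\ref{three}.

\begin{theorem}\label{small}
In Theorem~\ref{main}\textup{(i)}, assume that $k\leq m$. Then either $W$ is irreducible, and so is listed in \cite[Theorem 1.2(i)--(iii)]{G}, or $p$ is odd, $X/Z(X)\cong\PSL_2(q)$ and one of the following holds.
\begin{enumerate}
\item $m$ is even and $W\cong\OO\oplus\OO$.
\item $p\geq5$ and $W$ or its dual is $V_p$.
\item $p=3$, $W\cong Y(\alpha,\beta)$, $x$ is conjugate to $x_t$, and $u\mapsto\alpha(t^2u)^{1/3}+\beta t^2u^3$ is injective on $\FF_q$.
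\item $p\geq5$, $m=2$ and $W$ or its dual is $V_{p+1}/\OO$.
\item $q=25$ and $W$ is one of two mutually dual modules, the reductions of the $\mathbb Z_5X$-lattices affording the irreducible character $\chi$ with $\chi(1)=13$ and $\chi(x)=3$.
\end{enumerate}
In each of these five cases $x$ is $m$-active on $W$.
\end{theorem}

Necessary conditions on certain modules of length two, which include (ii) and (iv), are given in \cite[Proposition 5.4]{G}. Theorems~\ref{main} and~\ref{small} together determine $X$ and $V^\circ$ whenever $k\leq m$. We do not classify extensions in case (i) when $k>m$, nor the trivial sections by which $V$ differs from $V^\circ$.

The classification of the finite simple groups enters through Proposition~\ref{list}, the Schreier property and published tables. We use no new machine computation, although some results quoted from \cite{G} do. The Clifford-theoretic reduction in Section~\ref{noncentral} is in the tradition of Hall--Higman \cite{HH} and Feit--Tits \cite{FT}, as is \cite[Section 3]{G}. The difference is that we count Jordan blocks directly instead of first bounding $\dim V$.

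Section~\ref{prelim} contains preliminary results, and Section~\ref{noncentral} proves Theorem~\ref{sharp}. Section~\ref{alt} treats $\Alt(2p)$. Theorems~\ref{main} and~\ref{small} are proved in Sections~\ref{proof} and~\ref{sl2}.

\begin{notation}
We write $\KK=\overline{\FF}_p$ and $J_i$ for a Jordan block of size $i$. The element $x$ of order $p$ is fixed throughout. For a module $Y$, let $\nu(Y)$ be the number of non-trivial blocks of $x$ on $Y$, and put $\rho(Y)=\dim[Y,x]$.
\end{notation}

\section{Generation and actions of groups with a strongly $p$-embedded subgroup}\label{prelim}

Let $\mathcal S$ be the class of groups $X=O^{p'}(X)$ with a strongly $p$-embedded subgroup and $m\geq2$. For $X\in\mathcal S$, put $R=O_{p'}(X)$, $\wt X=X/R$ and $X_0=O^{p'}(O^p(X))$, and let $x\in T\in\operatorname{Syl}_p(X)$.

\begin{proposition}[{\cite[Propositions 2.1 and 2.8]{G}}]\label{list}
If $X\in\mathcal S$ is not generic, then $p$ is odd, $m=2$ and $\wt X$ is one of
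\begin{enumerate}
\item $\Alt(2p)$, including $\Alt(6)\cong\PSL_2(9)$, or $\PSU_3(p)$ with $p\in\{3,5\}$;
\item $\Ree(3)$, $\PSL_3(4)$, $\mathrm M_{11}$ \textup{(}$p=3$\textup{)}; ${}^2\mathrm F_4(2)'$, $\mathrm{Fi}_{22}$, $\Sz(32){:}5$, $\mathrm{McL}$ \textup{(}$p=5$\textup{)}; $\mathrm J_4$ \textup{(}$p=11$\textup{)}.
\end{enumerate}
For every $X\in\mathcal S$, three conjugates of $\wt x$ generate a subgroup containing $\wt X_0$. Two suffice in \textup{(ii)}, and also when $\wt X=\Alt(2p)$, $p\geq5$ and $\wt x$ has two $p$-cycles.
\end{proposition}

It follows that $X_0$ is perfect, and that every normal subgroup of $X$ lies in $R$ or contains $X_0$. If $[X_0,R]=1$, then $X_0$ is quasisimple. We have $X=X_0$ unless $\wt X$ is $\Ree(3)$ or $\Sz(32){:}5$. In these two cases $T\cap X_0$ is cyclic of order $p^2$, and $X=\langle x^X\rangle$ if $x\notin X_0$. Since $O_p(X)=1$, a normal subgroup acting trivially on all composition factors of a faithful module is trivial.

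Put $\kappa_0=|T|/p$ if $X$ is generic, and $\kappa_0=p$ otherwise. Put $\kappa=\kappa_0$ if $p$ is odd, and $\kappa=2\kappa_0$ if $p=2$.

\begin{lemma}\label{basic}
Let $Y$ be a module in characteristic $p$.
\begin{enumerate}
\item The function $\nu$ is additive on direct sums, is unchanged by duality and field extension, and does not increase on passing to a section.
\item We have $\rho(Y)\leq(p-1)\nu(Y)$. For a submodule $Z$, we have $\rho(Y)\geq\rho(Z)+\rho(Y/Z)$, and the same holds for the number of blocks of size $p$.
\item If $x$ permutes the $e$-dimensional summands of a direct decomposition of $Y$ with $c$ cycles of length $p$, then it has at least $ce$ blocks of size $p$.
\item If $s$ conjugates of $x$ have no common non-zero fixed vector, then $\dim Y\leq s\rho(Y)$.
\item Let $p$ be odd and let $Y$ be the reduction of a lattice with character $\chi$ over an unramified extension of $\mathbb Z_p$. Then all blocks have size $1$, $p-1$ or $p$, and $\nu(Y)=(\chi(1)-\chi(x))/p$.
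\end{enumerate}
\end{lemma}
\begin{proof}
For (i), use $\nu(Y)=\dim([Y,x]\cap C_Y(x))$ and duality. Parts (ii)--(iv) are elementary. For (v), the indecomposable $\langle x\rangle$-lattices have ranks $1,p-1,p$, traces $1,-1,0$ and indecomposable reductions \cite[\S34]{CR}.
\end{proof}

\begin{lemma}\label{perm}
Let $\wt X$ act faithfully and primitively on $\Omega$, and let $\wt x$ have $c<\kappa_0$ cycles of length $p$. Then either $\wt X=\Alt(2p)$ and $|\Omega|=2p$, or $\wt X=\Ree(3)$, $|\Omega|=9$, $x\notin X_0$ and $c=2$.
\end{lemma}
\begin{proof}
Since $c<|T|/p$, the group $\wt T$ has no regular orbit. So a point stabilizer $H$ meets every conjugate of $\wt T$ non-trivially.

Let $X$ be generic. The $|T|+1$ conjugates of $\wt T$ intersect trivially in pairs, so $H$ has exactly $|T|+1$ Sylow $p$-subgroups. Hence $p(|T|+1)$ divides $|H|$. By the lists of maximal subgroups in \cite[\S6.5]{GLS}, $\wt X=\PSL_2(q)$ with $q$ even and $H$ is dihedral of order $2(q+1)$. Then $x$ fixes $q/2$ of the $q(q-1)/2$ points, so $c=q(q-2)/4\geq q/2$, a contradiction.

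Now let $X$ be non-generic. Three conjugates of $x$ generate a transitive group, so
\[|\Omega|\leq1+3(p-1)c\leq1+3(p-1)^2.\]
If $\wt X=\Alt(2p)$ with $p\geq5$, this is less than $\binom{2p}3$, and $\Omega$ is the set of points or of pairs \cite[Theorem 5.2A]{DM}. On pairs, $\wt T$ has a regular orbit. For the other groups, \cite{Atlas} leaves $\Alt(6)$ in degrees $6$ and $10$, $\Ree(3)$ in degree $9$, and $\mathrm M_{11}$ in degrees $11$ and $12$. In degrees $10$, $11$ and $12$ we have $c=3$, as we do in degree $9$ when $x\in X_0$.
\end{proof}

\section{Non-central normal $p'$-subgroups and the proof of Theorem~\ref{sharp}}\label{noncentral}

Throughout this section $X\in\mathcal S$. The count in part (i) of the next lemma is that of Landazuri and Seitz \cite{LS}. It uses only $N_X(T)$, so it is unaffected by $R$.

\begin{lemma}\label{coprime}
Let $X$ act on a $p'$-group $A$ with $[A,X_0]\neq1$.
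\begin{enumerate}
\item If $X$ is generic and $A$ is elementary abelian of order $r^a$, then $r^{\lceil a/2\rceil}\geq(p+1)\kappa_0$.
\item Let $A$ be elementary abelian and let $E\leq T$ be elementary abelian of order $p^2$. Then $A$ is the direct sum of $C_A(E)$ and the groups $[C_A(F),E]$, where $F<E$ has order $p$. At least two of the latter are non-trivial, and so $|A|\geq(p+1)^2$.
\item If $A$ is a central product of $t$ quasisimple groups, then $T$ permutes these faithfully and $2^t\geq(p+1)\kappa_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The kernel of the action lies in $R$, so $T$ acts faithfully.

(i) By the Frattini argument, $N_X(T)$ maps onto $N_{\wt X}(\wt T)$. Its orbits on the non-trivial linear characters of $Z(T)$ have length $(q-1)/(2,q-1)$ for $\PSL_2(q)$, and $q-1$ otherwise. An irreducible character of $T$ which is non-trivial on $Z(T)$ has degree $q$ for $\PSU_3(q)$. It has degree at least $p$ for $\Sz(q)$ and $\Ree(q)$, where $Z(T)\leq T'$. Hence $a$ is at least
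\[(q-1)/(2,q-1),\qquad q(q-1),\qquad 2(q-1),\qquad 3(q-1)\]
for $\PSL_2$, $\PSU_3$, $\Sz$, $\Ree$, where $|T|=q,q^3,q^2,q^3$ respectively. The inequality follows from $r\geq2$, with $r\geq3$ if $p=2$. The tightest cases are $\PSL_2(4)$, where $9\geq6$, and $\PSL_2(25)$, where $64\geq30$.

(ii) This is coprime action. Each group $[C_A(F),E]$ has order $1$ modulo $p$.

(iii) If the perfect group $X_0$ normalized every factor, it would induce inner automorphisms by the Schreier property. As $X_0=O^{p'}(X_0)$, it would then centralize $A$. So $T$ embeds in $\Sym(t)$, and $|T|\leq p^{(t-1)/(p-1)}\leq2^{t-1}$. Finally $2|T|\geq(p+1)\kappa_0$.
\end{proof}

\begin{lemma}\label{top}
Let $Y=\bigoplus_{\omega\in\Omega}Y_\omega$ be a module over a field of characteristic $p$, whose summands are permuted transitively by $X$, with $|\Omega|>1$. If $X_0$ normalizes each summand and acts non-trivially on it, then $\nu(Y)\geq\kappa$.
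\end{lemma}
\begin{proof}
Here $X\neq X_0$, so $\kappa=p$. An element of order $p^2$ in $X_0$ acts faithfully on $Y_\omega$, whence $\dim Y_\omega>p$. If $x$ moves a summand, we are done by Lemma~\ref{basic}(iii). Otherwise $x\in X_0$, and $x$ acts non-trivially on every summand. As $X$ is generated by $p$-elements, $|\Omega|\geq p$.
\end{proof}

\begin{proposition}\label{reduction}
Suppose that $[X_0,R]\neq1$ and that $Y$ is a faithful irreducible $\FF_pX$-module with $\nu(Y)<\kappa$. Then either $\wt X=\Alt(2p)$ and $Y$ is a direct sum of $2p$ subspaces permuted naturally by $\wt X$, or $(X,Y,x)$ is in row $5$, $6$ or $7$ of the table.
\end{proposition}
\begin{proof}
\emph{Step 1: $Y$ is imprimitive.} Write $Y=\bigoplus_{\omega\in\Omega}Y_\omega$ with $X$ primitive on $\Omega$ and $|\Omega|>1$. By Lemma~\ref{top}, the kernel of the action on $\Omega$ lies in $R$. Let $x$ have $c$ cycles of length $p$, so that $\nu(Y)\geq c\dim Y_\omega$. If $p=2$ then $\dim Y_\omega\geq2$, because a permutation module is reducible. Hence $c<\kappa_0$.

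Suppose that $R$ acts non-trivially, and so transitively, on $\Omega$. Then $x$ fixes a point $\omega$. By coprime action it has exactly $|C_R(x):C_{R_\omega}(x)|$ fixed points, and this number divides $|R:R_\omega|=|\Omega|$. The quotient exceeds $1$ and is $1$ modulo $p$. Thus $x$ fixes at most $|\Omega|/(p+1)$ points, and $c\geq|\Omega|/(p+1)$.

Let $A$ be a minimal normal subgroup of $X^\Omega$ inside $R^\Omega$. It is transitive, so its centralizer is semiregular and is a $p'$-group. Hence $[A,X_0]\neq1$. If $A$ is abelian, then $|\Omega|=|A|$. If $A$ has $t$ non-abelian simple factors, then $|\Omega|\geq5^t$ by the O'Nan--Scott theorem \cite[Chapter 4]{DM}. In both cases Lemma~\ref{coprime} gives $c\geq\kappa_0$, a contradiction.

So $R$ is trivial on $\Omega$ and Lemma~\ref{perm} applies. If $\wt X=\Alt(2p)$ we are done. If $\wt X=\Ree(3)$, then $\dim Y_\omega=1$ and $X\leq O^{3'}(C_2\wr\Ree(3))=2^8{:}\Ree(3)$. The group $2^8$ is the Steinberg module for $\SL_2(8)$, so it is irreducible. As $R\neq1$, we obtain row $5$.

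\smallskip
From now on $Y$ is primitive. So $Y$ is homogeneous for every normal subgroup, and abelian normal subgroups are cyclic. If $X_0$ centralized $F^*(R)$, then $[R,X_0]\leq Z(F^*(R))$, and the Three Subgroups Lemma would give $[R,X_0]=1$. Hence $X_0$ acts non-trivially on $E(R)$ or on some $O_r(R)$.

\emph{Step 2: components.} Suppose that $X_0$ acts non-trivially on the product $A=K_1\cdots K_t$ of an $X$-orbit of components of $R$. Then $p$ is odd by the Feit--Thompson theorem. By Lemma~\ref{coprime}(iii), we may assume that $x$ permutes $K_1,\dots,K_p$ cyclically.

Let $Z$ be an irreducible $\KK A\langle x\rangle$-submodule of $Y\otimes\KK$. Each irreducible $A$-constituent of $Z$ is a tensor product of $t$ modules of dimension at least $2$. If $Z|_A$ is reducible, then $Z$ is induced and $\nu(Z)\geq2^t$. Otherwise $Z=Z_1^{\otimes p}\otimes Z'$ as a module for $\langle x\rangle$, where $x$ shifts the $p$ factors cyclically and $\dim Z'\geq2^{t-p}$. The shift has at least $(2^p-2)/p$ blocks of size $p$. So in both cases
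\[\nu(Y)\geq2^{t-p}(2^p-2)/p\geq2^t/(p+1)\geq\kappa,\]
a contradiction.

\emph{Step 3: groups of symplectic type.} Choose $Q\trianglelefteq X$ inside some $O_r(R)$, minimal subject to $[Q,X_0]\neq1$. Then $Q=[Q,X_0]\leq X_0$. Every proper $X$-invariant subgroup of $Q$ is centralized by $X_0$, and so lies in $Z(Q)$. The group $Q$ is not cyclic, so it is not abelian. Thus $A=Q/Z(Q)$ is a chief factor on which $X_0$ acts non-trivially, and $Z(Q)$ is cyclic. Lemma~\ref{top}, applied to the eigenspaces of $Z(Q)$ on $Y\otimes\KK$, shows that $Z(Q)\leq Z(X)$. Commutation therefore gives an $X$-invariant non-degenerate alternating form on $A$. Write $|A|=d^2$ and $|[A,x]|=d_x^2$.

Let $\ell$ be the order of $p$ modulo $|Z(Q)|$. Then $Y\otimes\KK$ is the sum of $\ell$ eigenspaces for $Z(Q)$. Each contains an irreducible $Q\langle x\rangle$-module $Z$ of dimension $d$. We compute its Jordan form as in \cite{HH}. The central product $Q=[Q,x]C_Q(x)$ gives $Z=Z_1\otimes Z_2$, with $\dim Z_1=d_x$ and $x$ trivial on $Z_2$. The algebra $\operatorname{End}(Z_1)$ is a direct sum of lines indexed by $[A,x]$, and $x$ permutes all but one of them freely. So $Z_1\otimes Z_1^*$ is $J_1$ plus a free module, and hence
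\begin{equation}\label{hh}
Z|_{\langle x\rangle}=(d/d_x)\bigl(\lfloor d_x/p\rfloor J_p\oplus J_e\bigr),\qquad e\in\{1,p-1\},\quad e\equiv d_x \pmod p.
\end{equation}
Since $d_x>1$, it follows that
\begin{equation}\label{low}
\nu(Y)\geq\ell d/(p+1).
\end{equation}
If $p=2$ then $\ell\geq2$. So Lemma~\ref{coprime}(i) shows that $X$ is not generic, and $\ell d\leq p^2-1$.

The decomposition in Lemma~\ref{coprime}(ii) is orthogonal. Hence $d=d_1d_2d_3$, where the $d_i$ are powers of $r$, and $d_1,d_2$ exceed $1$ and are $\pm1$ modulo $p$.

Let $p\geq5$. Then $d_3=1$ and $d_1,d_2\in\{p-1,p+1\}$. This forces $r=2$, $p=2^f+1$ and $d=(p-1)^2$. So $\wt X$ is a section of $\Sp_{4f}(2)$. If $p\geq17$, then $\wt X=\Alt(2p)$, whose $3$-part is at least $3^{\lfloor2p/3\rfloor+\lfloor2p/9\rfloor}$. This exceeds $3^{3f}\geq|\Sp_{4f}(2)|_3$. So $p=5$, and Lagrange's theorem gives $\wt X=\Alt(10)$. The maximal subgroups of $\Sp_8(2)$ of order divisible by $175$ are $\Sym(10)$ and $\mathrm O_8^+(2)$, and $\Omega_8^+(2)$ has no proper subgroup of such order \cite{Atlas}. Thus $X/C_X(A)=\Alt(10)$, and it preserves no quadratic form on $A$.

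Let $p=3$. Then $r=2$ and $d\in\{4,8\}$. If $d=8$, then $\ell=1$, so $Q$ is extraspecial. Then $X/C_X(A)$ is an irreducible subgroup of $\mathrm O_6^+(2)\cong\Sym(8)$ or of $\mathrm O_6^-(2)\cong\PSU_4(2).2$. By \cite{Atlas}, the only subgroups of these which lie in $\mathcal S$ are isomorphic to $\Alt(6)$, and this group has no irreducible $\FF_2$-module of dimension $6$. So $d=4$ and $X/C_X(A)=\Sp_4(2)'\cong\Alt(6)$, which again preserves no quadratic form.

In both cases $Q$ is not extraspecial. The homomorphism $g\mapsto g^4$ from $Q$ to $Z(Q)$ is $X$-equivariant, so it is trivial on $Q=[Q,X]$. Hence $Q=4\circ2^{1+4}$ or $4\circ2^{1+8}$. By \eqref{hh}, $Z$ is $2J_2$ or $J_1\oplus J_3$ when $p=3$, and is $4J_4$ or $J_1\oplus3J_5$ when $p=5$. Since $\rho(Y)\leq(p-1)^2$, the module $Y$ is irreducible for $Q$. It has dimension $4$ over $\FF_9$ or $16$ over $\FF_5$, and the form $2J_2$ is excluded.

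The normalizer of $Q$ in $\GL_4(9)$ or $\GL_{16}(5)$ is an extension of the product of $Q$ and the scalars by $\Sp(A)$ \cite[\S4.6]{KL}. As $X$ is perfect, it is the last term of the derived series of the preimage of $\Alt(2p)$. This gives rows $6$ and $7$, and shows that they occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
If $X$ is not quasisimple, then $[X,R]$ acts non-trivially on some composition factor $Y$. Proposition~\ref{reduction}, applied to $X/C_X(Y)$, gives $k\geq\nu(Y)\geq\kappa$. Examples with equality were given in the introduction.
\end{proof}

\section{The $\Alt(2p)$ case}\label{alt}

In this section $p$ is odd, $n=2p$, $X\in\mathcal S$ and $\wt X=\Alt(n)$. We write $X_i$ for the stabilizer of the point $i$, and $c$ for the number of $p$-cycles of $\wt x$.

\begin{proposition}\label{wreath}
Let $Y=U_1\oplus\dots\oplus U_n$ be a faithful $\FF_pX$-module whose summands are permuted naturally by $\wt X$. Suppose that $\nu(Y)<p$. Then the group $K$ induced by $X_1$ on $U=U_1$ is a $p'$-group, $(X,Y)\cong(G(K),U^n)$, and $\nu(Y)=c\dim U$.
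\end{proposition}
\begin{proof}
Write $T=\langle a\rangle\times\langle b\rangle$, where $\wt a$ and $\wt b$ are disjoint $p$-cycles. Let $j$ be a point fixed by $a$, so that $\langle a\rangle\in\operatorname{Syl}_p(X_j)$. We claim that $a$ centralizes $U_j$. Suppose not.

If $c=1$, we may take $x=a$. Then $x$ is non-trivial on the $p$ translates of $U_j$ under $\langle b\rangle$, contrary to $\nu(Y)<p$.

If $c=2$, then $2\leq\dim U_j\leq(p-1)/2$. Let $H$ be the image of $O^{p'}(X_j)$ in $\GL(U_j)$, so that $H/O_{p'}(H)\cong\Alt(n-1)$. An element of order $p$ which acts non-trivially on a normal $p'$-subgroup has a block of size at least $p-1$ \cite[Theorem B]{HH}. Hence $H$ is quasisimple. Choose a prime $s$ with $p<s<2p$. An element of order $s$ in $H$ is conjugate to $(s-1)/2$ of its powers, so it has more than $(p-1)/2$ eigenvalues. This contradiction proves the claim.

It follows that $K$ is a $p'$-group and that $\nu(Y)=c\dim U$. As $X_1/R$ is simple, $R$ induces all of $K$ on $U$. We may regard $X$ as a subgroup of $K\wr\Alt(n)$, and then $X\leq G(K)$.

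For a set $\Delta$ of points, let $R(\Delta)\trianglelefteq R$ consist of the elements centralizing every $U_j$ with $j\notin\Delta$. For $1\in\Delta$ and $|\Delta|=p$, let $N\trianglelefteq K$ be the group induced by $R(\Delta)$ on $U$. It does not depend on $\Delta$, since $X_1$ is transitive on such sets. By the claim, $[R,a]\leq N^n$. As $X=\langle a^X\rangle$, the image of $R$ is central in the image of $X$ in $(K/N)\wr\Alt(n)$. The latter image is therefore $\Alt(n)$ or $2{\cdot}\Alt(n)$. In either group the point stabilizer is generated by $p$-elements, and it maps onto $K/N$. So $N=K$.

Now take $p$-sets $\Delta$ and $\Delta'$ with $\Delta\cap\Delta'=\{1\}$. Then $[R(\Delta),R(\Delta')]$ is the copy of $K'$ in the first coordinate. Let $a'$ be a conjugate of $a$ with support $\Delta'$. For $g\in R(\Delta)$, the commutator $[g,a']$ is supported on $\{1,1a'\}$ and has first coordinate $g_1^{-1}$. By $2$-transitivity, $R(\{i,n\})$ induces $K$ in coordinate $i$ for every $i<n$. Hence $|R|\geq|K|^{n-1}|K'|$, and $X=G(K)$.
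\end{proof}

\begin{lemma}\label{altirr}
Suppose that $p\geq5$, $X$ is quasisimple, and $Y$ is a faithful irreducible $\FF_pX$-module with $\nu(Y)<p$. Then $Y=D$, or $p=5$ and $Y$ is a half-spin module. For $c=1$ and $c=2$ respectively, the Jordan forms are $(p-2)J_1\oplus J_p$ and $J_{p-2}\oplus J_p$ on $D$, and $2J_4$ and $J_3\oplus J_5$ on a half-spin module.
\end{lemma}
\begin{proof}
The forms on $D$ are read off from the permutation module. If $c=2$, then two conjugates of $x$ generate $X$. If $c=1$, then two conjugates generate $X_1$, and $C_Y(X_1)=0$ because the permutation module has no non-trivial irreducible quotient. So $\dim Y\leq2(p-1)^2$. We now quote the modules in this range.

For $p=5$ they are $D$, $\Lambda^2D$ and the half-spin modules, with the stated Jordan forms \cite[Lemma 2.14]{G}. For $p=7$ the absolutely irreducible ones are $D$, $\Lambda^2D$ and two $32$-dimensional modules for $2{\cdot}\Alt(14)$, whose field of definition is $\FF_{49}$ \cite{HM}.

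Let $p\geq11$. A faithful module for $2{\cdot}\Alt(n)$ has dimension at least $2^{\lfloor(n-s-1)/2\rfloor}$, where $s$ is the binary digit sum of $n$ \cite[\S5.3]{KL}. This is too large. An irreducible $\Sym(n)$-module of dimension at most $(n-2)^2$ is, up to sign, $D^\lambda$ with $\lambda_1\geq n-2$ \cite{Ja,BK,Mu}. These modules remain irreducible for $\Alt(n)$. As $\dim D^{(n-2,2)}=2p^2-3p>2(p-1)^2$, only $D$ and $D^{(n-2,1,1)}=\Lambda^2D$ remain.

Since $D|_{\langle x\rangle}$ has a summand $J_p$, the module $\Lambda^2D$ has at least $(p-1)/2+(p-2)\geq p$ blocks of size $p$.

Finally, the $32$-dimensional modules are restrictions of the half-spin modules of $\operatorname{Spin}(D\otimes\KK)$. The element $x$ lies in $\operatorname{Spin}_7\circ\operatorname{Spin}_5$ and is regular in the first factor. So each of them is the tensor product of $J_1\oplus J_7$ with a $4$-dimensional module. This gives at least four blocks over $\FF_{49}$, and so at least eight over $\FF_7$.
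\end{proof}

\begin{lemma}\label{natural}
Let $Y$ be an $\FF_p\Alt(n)$-module with $Y=Y^\circ$, whose composition factors are trivial or isomorphic to $D$. If $p=3$, assume that $\nu(Y)\leq2$. Then $Y$ is a direct sum of copies of $D$.
\end{lemma}
\begin{proof}
Take $X=\Alt(n)$. Let $M=\langle e_1,\dots,e_n\rangle$ be the permutation module and $H=\Alt(\{3,\dots,n\})$. The images of $e_i-e_1$, for $i\geq3$, show that $D|_H$ is the permutation module on $n-2$ points.

We claim that taking $H$-fixed points is exact on sections of $Y$. If $p\geq5$, this follows from $H^1(H,\FF_p)=0$ and $H^1(H,D)\cong H^1(\Alt(n-3),\FF_p)=0$.

If $p=3$, we may apply an automorphism of $X$ and assume that $x\in H$. As $D|_{\langle x\rangle}=J_1\oplus J_3$, the module $Y$ has at most two factors $D$. We may assume that it has exactly two. Then every section with $s$ factors $D$ restricts to $sJ_3$ plus a trivial module. So short exact sequences of sections split over $\langle x\rangle$, which is a Sylow $3$-subgroup of $H$. They therefore split over $H$, and the claim holds.

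Let $Y_{12}$ be the space of vectors in $C_Y(H)$ negated by $(1\,2)(3\,4)$. This construction is also exact, and $D_{12}\neq0$. So the quotient of $Y$ by the submodule generated by $Y_{12}$ has only trivial factors. Since $Y=[Y,X]$, the space $Y_{12}$ generates $Y$.

For $w\in Y_{12}$, put $w_{ij}=wg$, where $g\in X$ maps $(1,2)$ to $(i,j)$. Then $w_{ji}=-w_{ij}$. The vector $w_{12}+w_{23}+w_{31}$ is fixed by $\Alt(\{1,2,3\})\times\Alt(\{4,\dots,n\})$ and negated by $(1\,2)(4\,5)$. Neither $D$ nor the trivial module has a non-zero vector with these properties, so this vector is zero. Hence $e_i-e_j\mapsto w_{ij}$ defines a homomorphism $[M,X]\to Y$. It factors through $D$, because $C_Y(X)=0$. So $Y$ is a sum of copies of $D$.
\end{proof}

\section{The proof of Theorem~\ref{main}}\label{proof}

If $X$ is generic, then (i) holds by Theorem~\ref{sharp}, since $|T|\geq p^m$. So assume that $X$ is not generic. Then $k<p$ and $\rho(V)\leq(p-1)^2$. We apply Proposition~\ref{reduction} to the groups induced on the composition factors of $V$.

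\subsection{The groups other than $\Ree(3)$ and $\Alt(2p)$}
Here $[X_0,R]$ acts trivially on every composition factor, so $X_0$ is quasisimple. If $\wt X=\PSU_3(p)$, then (i) holds. Otherwise two conjugates of $x$ generate a subgroup containing $X_0$. So every composition factor $Y$ which is non-trivial for $X_0$ satisfies $\dim Y\leq2\rho(Y)\leq2(p-1)^2$. By \cite{HM}, $Y$ is one of the modules in rows $1$, $2$, $3$ and $8$, or comes from a module of dimension $26$ or $27$ for ${}^2\mathrm F_4(2)'$. In each case $\rho(Y)>(p-1)^2/2$. So $Y$ is the only non-trivial composition factor, and $W=Y$.

In rows $1$--$3$, the element $x$ is not quadratic, because an absolutely irreducible group generated by two quadratic elements has degree at most $2$. Together with $\dim Y\leq2\rho(Y)$, this gives $\nu(Y)=2$.

The modules for ${}^2\mathrm F_4(2)'$ lift to characters whose fields are unramified at $5$, with values $1$ and $2$ at $x$ \cite{Atlas}. Lemma~\ref{basic}(v) gives five blocks, so they do not occur.

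The module for $\mathrm{McL}$ has codimension $1$ in a reduction of the rational character of degree $22$. This character takes the values $-3$ and $2$ on the classes $5A$ and $5B$. The reduction thus has five and four non-trivial blocks respectively, all of size at least $4$. These numbers are unchanged on passing to codimension $1$, which gives row $8$.

\subsection{The group $\Ree(3)$}
Let $Y$ be a composition factor which is non-trivial for $X_0$. If $[X_0,R]$ acts non-trivially on $Y$, then $X/C_X(Y)$ is as in row $5$. Otherwise $X_0$ acts as $\PSL_2(8)$ and $\dim Y\leq2\rho(Y)\leq8$. Then $\dim Y=7$, and $X/C_X(Y)=\Ree(3)$, since the normalizer of $\PSL_2(8)$ in $\GL_7(3)$ is $2\times\Ree(3)$. The Jordan form is $2J_2\oplus J_3$ if $x\in X_0$, and $J_1\oplus2J_3$ otherwise \cite[Lemma 7.2]{G}. This gives row $4$.

In both cases $X=\langle x^X\rangle$ and $\rho(Y)=4\geq\rho(V)$. Write $Y=Z_2/Z_1$ for submodules $Z_i$ of $V$. By Lemma~\ref{basic}(ii), $x$ is trivial on $Z_1$ and on $V/Z_2$, and hence so is $X$. Thus $W=Y$, and $X$ is faithful on $Y$.

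\subsection{The group $\Alt(2p)$}
On a composition factor $Y$ of $V$, the group $R$ acts in one of four ways:
\begin{itemize}
\item trivially;
\item as $\{\pm1\}$;
\item as in Proposition~\ref{wreath} with $K\neq1$, in which case the $U_i$ are its homogeneous components;
\item as in row $6$ or $7$.
\end{itemize}
Factors of different kinds have no irreducible $R$-constituent in common. So $V=V_0\oplus V_\pm\oplus V_{\rm w}\oplus V_{\rm e}$ accordingly.

Suppose that $V_{\rm e}$ has a composition factor $Y$. If $p=3$, then $\rho(Y)=4$, so there is no other non-trivial factor. If $p=5$, then $\rho(Y)=12$, and any other non-trivial factor has $\rho\leq4$. By Lemma~\ref{altirr} and Proposition~\ref{wreath}, such a factor lies outside $V_{\rm e}$ and $c=1$. But then $\nu(Y)=4$ and $k\geq5$. So $W=Y$ and (iv) holds. From now on $V_{\rm e}=0$.

Let $p=3$. If $V_{\rm w}=0$, then (i) holds, so assume that $V_{\rm w}\neq0$. Every non-trivial irreducible $\FF_3\SL_2(9)$-module other than $D$ has $\nu\geq2$. Hence $V_\pm=0$, and the factors of $V_0$ are trivial or $D$. Also, all factors of $V_{\rm w}$ involve the same action of $\wt X$ on six points. Indeed, $x$ has two cycles in one of the two actions, so using both would give three blocks of size $3$.

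For $p\geq5$, Lemma~\ref{altirr} shows that the factors of $V_0$ are trivial or $D$, and that $V_\pm=0$ unless $p=5$.

For every $p$, group the homogeneous components of $V_{\rm w}|_R$ according to their stabilizers. Proposition~\ref{wreath} then gives $V_{\rm w}=(U')^{2p}$, with $X$ acting as $G(K)$. Here we take $U'=0$ and $K=1$ if $V_{\rm w}=0$. By Lemma~\ref{natural}, $V_0^\circ=D^t$ for some $t$. With $U=U'\oplus\FF_p^t$, we obtain $(V_0\oplus V_{\rm w})^\circ=(U^{2p})^\circ$. This module has $c\dim U$ non-trivial blocks. (If $p=3$ and $c=2$, note that $k\leq2$ forces $t=0$.) So (ii) holds if $V_\pm=0$.

Finally, let $p=5$ and $S=V_\pm\neq0$. The Schur multiplier of $\Alt(10)$ has order $2$, so $X$ acts on $S$ as $2{\cdot}\Alt(10)$. As $G(K)$ splits over $O_{5'}(G(K))$, it has no such quotient. So $X$ is the full fibre product.

A half-spin module has $\nu=2$ and $\rho=6$, so $S$ has at most two composition factors. If it has one, then $c\dim U\leq2$. If it has two, then $\rho(S)\geq12$ and $\dim C_S(x)\leq4$, so $\nu(S)\in\{3,4\}$. For $c=2$ this forces $U=0$. For $c=1$, the centralizer of $x$ in $2{\cdot}\Alt(10)$ contains a quaternion group whose centre acts as $-1$. So $[S,x]\cap C_S(x)$ has even dimension, $\nu(S)=4$, and again $U=0$. Thus (iii) holds.

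The block counts above also prove the converse. \qed

\section{The $\SL_2(q)$ case and the proof of Theorem~\ref{small}}\label{sl2}

Assume that $X$ is as in Theorem~\ref{main}(i) and that $k\leq m$. If $\wt X$ is $\Sz(2^m)$ or $\PSU_3(2^m)$, then every non-trivial composition factor has dimension at most $3m$, by Proposition~\ref{list} and Lemma~\ref{basic}(iv). This is below the minimal dimensions $4m$ and $6m$ \cite[Table 1]{G}. If $\wt X$ is $\PSU_3(q)$ with $q$ odd, or $\Ree(q)$, then $W$ is irreducible by \cite[Propositions 6.5 and 7.7]{G}. So we may regard $W$ as a module for $X=\SL_2(q)$, where $q=p^m$.

The irreducible $\KK X$-modules $L(\lambda)$ are indexed by strings of digits $0\leq\lambda_j\leq p-1$, with $j\in\mathbb Z/m$. An irreducible $\FF_pX$-module corresponds to a string up to rotation. By \cite[Proposition 5.3]{G}, the non-trivial ones with $\nu\leq m$ are the following. We call these strings, together with the zero string, \emph{admissible}.
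\[\begin{array}{l|c|c|c}
\text{non-zero digits}&\text{condition}&\nu&\rho\\\hline
\text{one digit }i\text{ (the module }V_i)&&m&im\\
1,1\text{ at distance }m/2\text{ (the module }\OO)&&m/2\ (m\text{ if }p=2)&m\\
1,1\text{ at another distance}&p\geq3&m&2m\\
1,1,1\text{ equally spaced}&p\geq3&m&5m/3\\
1,1,1,1\text{ equally spaced}&p\geq5&m&5m/2\\
2,2\text{ at distance }m/2&p\geq5&m&3m
\end{array}\]
We also use the following result of Andersen, J{\o}rgensen and Landrock \cite[Corollary 4.5]{AJL}. For $p$ odd and $m\geq2$, the dimension of $\Ext^1_{\KK X}(L(\lambda),L(\mu))$ is the number of $j\in\mathbb Z/m$ such that
\begin{equation}\label{ext}
\lambda_j+\mu_j=p-2,\qquad|\lambda_{j+1}-\mu_{j+1}|=1,\qquad\lambda_i=\mu_i\ \text{ for }i\neq j,j+1.
\end{equation}
Dimensions of $\Ext^1$ over $\FF_p$ are obtained by summing over the rotations of both strings.

\begin{lemma}\label{three}
Let $p=3$. For an extension $Y$ of $V_1$ by $V_1$, define $\phi_t\colon\FF_q\to\FF_q$ by requiring that $(x_t-1)^2$ map a preimage of $uz$ to $\phi_t(u)y$. The extension classes correspond bijectively to the pairs $(\alpha,\beta)\in\FF_q^2$, by the rule
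\[\phi_t(u)=\alpha(t^2u)^{1/3}+\beta t^2u^3.\]
We write $Y(\alpha,\beta)$ for the corresponding module. If $\phi_t$ has rank $s$ over $\FF_3$, then $x_t$ has $2m-s$ non-trivial blocks on $Y$.
\end{lemma}
\begin{proof}
The map $\phi_t$ is well defined, since $(x_t-1)^3=0$ on $Y$ and $(x_t-1)^2=0$ on $V_1$. It depends $\FF_q$-linearly on the class, where $\FF_q$ acts through the submodule.

The module $V_3$ has the submodule $\{v^3\mid v\in V_1\}\cong V_1$, with quotient $V_1$. As $yz^2(x_t-1)^2=2t^2y^3$, it gives a non-zero multiple of $(t^2u)^{1/3}$. In the dual, the twist by the Frobenius map lies on the quotient, and we obtain a non-zero multiple of $t^2u^3$. These two functions of $(t,u)$ are linearly independent over $\FF_q$, even when $q=9$. By \eqref{ext}, $\Ext^1_{\FF_3X}(V_1,V_1)$ has dimension $2m$ over $\FF_3$. This proves the first statement.

The space $\Ext^1_{\langle x_t\rangle}(J_2,J_2)$ is one-dimensional, and its non-zero classes have middle term $J_1\oplus J_3$. So the restricted class is an $m\times m$ matrix, of rank $s$. Diagonalizing it gives $Y|_{\langle x_t\rangle}=s(J_1\oplus J_3)\oplus2(m-s)J_2$.
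\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
Assume that $W$ is reducible. Since $W=W^\circ$, it has at least two non-trivial composition factors. Each has $\rho\geq m$, while $\rho(W)\leq(p-1)m$. So $p$ is odd.

Let $p=3$. There are exactly two non-trivial factors, and each is $V_1$ or $\OO$. The centre of $X$ splits off the factors $V_1$ from all the others, and $\nu(V_1)+\nu(\OO)>m$. If both factors are $V_1$, then Lemma~\ref{three} gives (iii). If both are $\OO$, then $W$ is semisimple, by \eqref{ext} when $m>2$ and by Lemma~\ref{natural} when $m=2$. This gives (i).

Let $p\geq5$. We list the admissible pairs satisfying \eqref{ext}. If $\mu_j=p-2$, then the pair is $\{V_{p-2},V_1\}$, and similarly if $\lambda_j=p-2$. Otherwise $\lambda_j$ and $\mu_j$ are non-zero. We may assume that $\lambda_{j+1}=\mu_{j+1}+1$, so that $\lambda$ has two adjacent non-zero digits. If these are $1,1$, then $\mu_j=p-3\geq2$, and admissibility forces all other digits of $\mu$ to vanish. If they are $2,2$, then $m=2$ and $\mu=(p-4,1)$, so $p=5$. The pairs are therefore
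\[\{V_{p-2},V_1\},\qquad\{V_{p-3},B\},\qquad\{\OO,E\}\ \text{ with }q=25,\]
where $B$ has two adjacent digits $1$, and $E$ has digits $(2,2)$. In particular, $W$ has no trivial composition factors.

If $W$ is semisimple, then additivity of $\nu$ gives (i). Otherwise $W$ has a section $Y$ which is a non-split extension belonging to one of the three pairs. We shall see that $\rho(Y)>(p-2)m$ in each case, so that $W=Y$.

For the first two pairs, $\Ext^1$ has dimension $m$ over $\FF_p$ in each direction. It is thus one-dimensional over the endomorphism field of $V_{p-2}$ or $V_{p-3}$. So $Y$ is unique up to isomorphism and duality. To find Jordan forms, set $y=1$ and use the $x_t$-invariant polynomial $z^p-t^{p-1}z$. This shows that $V_{ap+b}$, for $0\leq b<p$, has Jordan form $aJ_p\oplus J_{b+1}$ over $\FF_q$.

For the first pair we may take $Y=V_p$. Then $\rho(Y)=(p-1)m$ and $\nu(Y)=m$, which gives (ii). For the second pair with $m>2$ we may take $Y=V_{p+1}$. Then $\nu(Y)=2m$, which is impossible.

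For the second pair with $m=2$, we have $B=\OO$. Consider $V_{p+1}/\OO$. The group $\GL_2(q)$ acts on it, so we may assume that $x=x_1$. Choose $\theta\in\FF_q^\times$ with $\theta^p=-\theta$, and let $P$ be the space of polynomials in $z$ over $\FF_p$ of degree at most $p+1$. Then $V_{p+1}=P\oplus\theta P$, and as $\langle x\rangle$-modules
\[V_{p+1}/\OO\cong P/\langle1,z+z^p,z^{p+1}\rangle\oplus P/\langle z^p-z\rangle\cong J_{p-1}\oplus(J_p\oplus J_1).\]
So this module is the non-split extension, with $\nu=2$ and $\rho=2p-3$. This gives (iv).

For the third pair, $\rho(Y)\geq6+2=8$, and $\nu(Y)\leq2$ forces equality. Up to duality, $Y$ has submodule $E$, and its class $\xi$ lies in a two-dimensional $\FF_5$-space. We have $\rho(Y)=8$ exactly when the connecting map $C_{\OO}(x)\to E/[E,x]$ vanishes, and this is a linear condition on $\xi$. The condition is not always satisfied: over $\FF_{25}$, the module $V_{12}$ is such an extension and has $\rho=10$. So there is at most one candidate for $Y$.

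On the other hand, $\PSL_2(25)$ has two irreducible characters of degree $13$. Both are realizable over $\mathbb Q$, and their values at $x$ are $3$ and $-2$. Both reduce to the Brauer character of $V_{12}$, which is that of $E\oplus\OO$. If $\chi(x)=3$, then Lemma~\ref{basic}(v) shows that the reduction of every lattice has $\nu=2$. It is non-split, since $\nu(E\oplus\OO)=3$. This gives (v).
\end{proof}

\appendix

\section{Jordan forms on the irreducible modules of rank $1$ groups}

This appendix makes case (i) of Theorem~\ref{main} explicit. For earlier work on Jordan blocks in type $A_2$, see Osinovskaya \cite{Os1,Os2}. The use of translation modulo negligible modules is in the spirit of Gruber \cite{Gr}. Standard facts on Weyl and tilting modules are taken from \cite[II.4, II.7, II.E]{Jan}.

Put $[j]=(v^j-v^{-j})/(v-v^{-1})$. In the Green group of $\langle x\rangle$ modulo free modules, define $\langle j\rangle=J_j$ for $0<j<p$, and extend by $\langle0\rangle=\langle p\rangle=0$, $\langle-j\rangle=-\langle j\rangle$ and $\langle j+2p\rangle=\langle j\rangle$. The tilting $\SL_2(\KK)$-module $T(j)$ restricts to $J_{j+1}$ for $j\leq p-1$, and is free for $j\geq p-1$. Hence a tilting module with character $\sum c_j[j]$ has class $\sum c_j\langle j\rangle$. Together with the dimension, this determines its Jordan form.

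Let $x\in\SL_3(\KK)$ have order $p$. It lies in a subgroup $H$ of type $A_1$, which we take to be the derived group of a Levi subgroup if $x$ is a transvection, and a principal subgroup otherwise. Tilting modules restrict to tilting modules for $H$. The Weyl module $\Delta(a,b)$ has $H$-character
\[\sum_{i=0}^a\sum_{j=0}^b[i+j+1]\qquad\text{or}\qquad\frac{[a+1][b+1][a+b+2]}{[2]}\]
respectively. Let $0\leq a,b\leq p-1$, and put $(a',b')=(p-2-b,p-2-a)$. If $a+b\leq p-2$ or $p-1\in\{a,b\}$, then $L(a,b)=\Delta(a,b)$ is tilting. Otherwise $\Delta(a,b)$ has radical $L(a',b')=\Delta(a',b')$.

\begin{lemma}\label{sl3}
Suppose that $L(a,b)\neq\Delta(a,b)$. If $x$ is a transvection, then $L(a,b)|_H$ is tilting. Otherwise $L(a,b)$ and $J_{p-2}\otimes L(a',b')$ have the same Jordan form up to free summands.
\end{lemma}
\begin{proof}
Let $x$ be a transvection. The weight spaces $\Delta_s$ of $\Delta(a,b)$ for the centre of the Levi subgroup have Weyl filtrations. The highest weights in $\Delta_s$ are the distinct numbers $i+j$ with $0\leq i\leq a$, $0\leq j\leq b$ and $i-j=s$. As $a'-b'=a-b$, the radical has the same description with $(a',b')$ in place of $(a,b)$. If $(i,j)$ occurs in the radical and $(i_1,j_1)$ occurs in $\Delta_s$ for the same $s$, then
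\[(i+j)+(i_1+j_1)=2(i+j_1)\leq2(a'+b)=2p-4.\]
Distinct linked dominant weights of $\SL_2$ have sum at least $2p-2$. So the radical is an $H$-direct summand. Hence $L(a,b)|_H$ has a Weyl filtration. It is self-dual, so it is tilting.

Let $x$ be regular. The tilting module $T_0=T(p-2,p-2)$ is uniserial with factors $\KK$, $L_0$, $\KK$, where $L_0=L(p-2,p-2)$. Its $H$-character is $1+[p-1]^2[2p-2]/[2]$, which has only even weights. This character vanishes at a primitive $p$th root of unity, where $[1],[3],\dots,[p-2]$ are linearly independent over $\mathbb Q$. So $T_0|_H$ is a sum of modules $T(j)$ with $p-1\leq j\leq4p-8$, and it is free for $\langle x\rangle$. Since
\[[p-1]^2=[1]+[3]+\dots+[2p-3]\quad\text{and}\quad[2p-2]/[2]=[2p-3]-[2p-5]+\dots-[1],\]
the coefficient of $[1]$ in the character of $T_0$ is $1$. In this range of $j$, only $T(2p-2)$ involves $[1]$. So it occurs exactly once, and the trivial submodule and quotient of $T_0$ are its socle and head. Its heart $L(2p-2)$ has Jordan form $J_{p-1}\otimes J_2=J_{p-2}\oplus J_p$. Thus $L_0$ is $J_{p-2}$ plus a free module.

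By the translation principle, the component of $L_0\otimes L(a',b')$ in the linkage class of $(a',b')$ is $L(a,b)$. Its other components agree with those of $T_0\otimes L(a',b')$, so they are free for $\langle x\rangle$.
\end{proof}

\begin{proposition}\label{forms}
Let $X$ be as in Theorem~\ref{main}\textup{(i)}, with $q=p^n$, and let $Y$ be an irreducible $\FF_pX$-module. Write an irreducible constituent of $Y\otimes\KK$ as $\bigotimes_{i=0}^{n-1}M_i^{(p^i)}$ with each $M_i$ basic, and let $\ell$ be the number of its Galois conjugates. Then $Y|_{\langle x\rangle}$ is the sum of $\ell$ copies of $\bigotimes_iM_i|_{\langle x\rangle}$. The non-trivial basic modules have the following Jordan forms.
\begin{enumerate}
\item For $\SL_2(q)$: $J_{a+1}$, where $1\leq a\leq p-1$.
\item For $\operatorname{SU}_3(q)$: those of the modules $L(a,b)$, as determined above.
\item For $\Sz(q)$: $2J_2$.
\item For $\Ree(q)$: $9J_3$ in dimension $27$. In dimension $7$, the form is $2J_2\oplus J_3$ if $x\in Z(T)$, and $J_1\oplus2J_3$ otherwise.
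\end{enumerate}
\end{proposition}
\begin{proof}
This is Steinberg's tensor product theorem \cite[Corollary 2.8.6]{GLS}, since twisting does not alter Jordan forms. Parts (i) and (iii) are read off from the standard matrices. For (iv), every class of elements of order $3$ meets $\Ree(3)$, and \cite[Lemmas 7.2 and 7.3]{G} apply.
\end{proof}

The tensor products are evaluated by the formula of \cite[Theorem 1]{Re}: for $r\leq s\leq p$ and $e=\min(r,p-s)$, we have $J_r\otimes J_s=(r-e)J_p\oplus\bigoplus_{i=1}^eJ_{s-r+2i-1}$.

\section{The table accompanying Theorem~\ref{main}}\label{table}

The last column gives the number of non-trivial blocks of $x$ on $W$.
\[\begin{array}{c|c|l|c|l|c}
\text{row}&p&X&\dim_{\FF_p}W&x&\nu(W)\\\hline
1&3&\mathrm M_{11}&5&\text{any}&2\\
2&3&2{\cdot}\PSL_3(4)&6&\text{any}&2\\
3&3&4_2{\cdot}\PSL_3(4)&8&\text{any}&2\\
4&3&\Ree(3)&7&x\notin X'&2\\
5&3&2^8{:}\Ree(3)&9&x\notin X'&2\\
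6&3&(4\circ2^{1+4}).\Alt(6)&8&\text{fixed-point-free on }O_2(X)/Z(X)&2\\
7&5&(4\circ2^{1+8}).\Alt(10)&16&\text{one $5$-cycle; two $5$-cycles}&4;\ 3\\
8&5&\mathrm{McL}&21&\text{class }5B&4
\end{array}\]
Rows $1$--$4$ appear in \cite[Theorem 1.2]{G}, and row $6$ in \cite[Example 4.8]{G}. Row $5$ is described in Remark~\ref{missing}. The groups in rows $6$ and $7$ are those constructed at the end of the proof of Proposition~\ref{reduction}.

\end{document}
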